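\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Damping rate and energy sharing for an oscillator between two chaotic quartic baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that a harmonic oscillator between two baths of quartic oscillators always loses more energy to the more chaotic bath, the one with the smaller confinement parameter $a$. We show that this rule is false and find the law that replaces it. For large thermal baths we derive the exact share of each bath. We then estimate the bath spectrum without assuming ergodicity or mixing. This gives the damping rate with no fitted or simulated input: for $a\omega_0^4\ll T\ll\omega_0^4$ it is asymptotic to $\pi\lambda^2/[m\omega_0^3\ln(8/a)]$. Two strongly chaotic baths at the same temperature share the energy in the ratio $\ln(1/a_2):\ln(1/a_1)$, so the more chaotic bath receives less.
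\end{abstract}

\maketitle

\section{Introduction}

Deriving friction from a Hamiltonian environment is an old problem of statistical mechanics. For a bath of harmonic modes the damping rate is known, because the spectrum is part of the definition of the model \cite{Ford,Caldeira}. For a chaotic environment \cite{Wilkinson,Berry} the spectrum is produced by the dynamics and has to be found. Bonan\c{c}a and de Aguiar \cite{Bonanca} expressed the response of a quartic oscillator through its correlation functions. Marchiori and de Aguiar \cite{Marchiori} used $N$ such oscillators as a bath. They replaced the correlation function by a delta function, measured its amplitude numerically, and fitted one further factor to the simulated decay. Xavier {\it et al.} \cite{Xavier} included memory and related the rate to the mean Lyapunov exponent. To our knowledge the rate has not been obtained without numerical input.

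Roy and Anil Kumar \cite{Roy} applied the delta-function approximation to two distinct baths. They concluded from simulations that the more chaotic bath always receives more energy, whatever the initial bath energies, and proposed an entropic explanation. For two harmonic baths, Wei {\it et al.} \cite{Wei} had found that thermalization is controlled by the modes near the oscillator frequency.

In this paper we calculate the rate and the energy shares analytically. We prove that a bath with parameter $a$ and temperature $T$ contributes the damping rate
\begin{equation}
\frac{\pi\lambda^2}{m\omega_0^3\,\ell(a)}\left[e^{-a\omega_0^4/4T}+O\!\left(\frac{T}{\omega_0^4}\right)\right],
\label{main}
\end{equation}
where $\ell(a)\simeq\ln(8/a)$ is an elliptic integral. The remainder is uniform in $0<a\le1$ and its order is optimal. We also determine the rate up to constant factors throughout $a\le T/\omega_0^4\le1/a$, and show that the rule of Ref.~\cite{Roy} is reversed for small $a$.

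Section III reduces the problem to the spectrum of one quartic oscillator. Its ingredients are standard: the Gaussian limit of a large nonlinear bath \cite{Makri}, the weak-coupling limit \cite{Davies}, and the division of heat according to friction coefficients \cite{Craven}. We justify them for this model. The main new step is the analysis of the spectrum in Sec.~IV.

\section{The Model}

The Hamiltonian is that of Ref.~\cite{Roy},
\begin{equation}
H=\frac{p^2}{2m}+\frac{m\omega_0^2q^2}{2}+H_{E_1}+H_{E_2}+\lambda q(X_1+X_2),
\qquad X_i=\frac1{\sqrt N}\sum_{n=1}^N x_n^{(i)} .
\end{equation}
Here $\lambda>0$, and $H_{E_i}$ is the sum of $N$ copies of
\begin{equation}
h=\frac{p_x^2+p_y^2}{2}+V,\qquad V=\frac a4(x^4+y^4)+\frac{x^2y^2}{2},
\end{equation}
with $a=a_i\in(0,1]$. The case $a=1$ is integrable. As in Refs.~\cite{Marchiori,Roy}, ``more chaotic'' means smaller $a$.

The central oscillator starts at $q=0$ with energy $E_0$. The bath oscillators start independently in Gibbs states at temperatures $T_1$ and $T_2$, with $k_B=1$. We write $E(t)$ for the mean energy of the central oscillator and $Q_i(t)$ for the mean of $H_{E_i}(t)-H_{E_i}(0)$, both in the limit $N\to\infty$.

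In polar coordinates $V=r^4[2a+(1-a)\sin^22\varphi]/8$. The region $V\le1/2$ therefore has area $2\ell(a)$, where
\begin{equation}
\ell(a)=\frac{2}{\sqrt{1+a}}\,\mathbf K\!\left(\sqrt{\frac{1-a}{1+a}}\right),
\qquad \ell(a)=\ln\frac8a+o(1)\quad(a\to0),
\end{equation}
and $\mathbf K$ is the complete elliptic integral of the first kind as a function of the modulus. The same coordinates give
\begin{equation}
\int e^{-V/T}dx\,dy=\sqrt{2\pi T}\,\ell(a),\qquad
\langle x^2\rangle=\frac{\sqrt{\pi T}}{\ell(a)\sqrt{a(1+a)}} .
\label{static}
\end{equation}
Our only restriction on the coupling is that the static polarization of the baths does not overturn the harmonic well:
\begin{equation}
\lambda^2\left(\frac{\langle x^2\rangle_1}{T_1}+\frac{\langle x^2\rangle_2}{T_2}\right)<m\omega_0^2 .
\label{stable}
\end{equation}

For small $a$ the potential has long channels along the axes. Their logarithmically large volume, and the separation of fast and slow motion in them, are well known \cite{Martens,Matinyan}. Stable islands exist even at $a=0$ \cite{Dahlqvist}, so we make no ergodic hypothesis.

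\section{Theory}

\emph{Response function.} Consider one uncoupled quartic oscillator on the shell $h=1/2$, with the invariant measure
\begin{equation}
d\sigma=\frac1{4\pi}\,\delta(h-\tfrac12)\,dx\,dy\,dp_x\,dp_y
\end{equation}
of total mass $\ell(a)$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\sigma)$. Let $D$ be the self-adjoint generator of the flow, so that $A(t)=e^{itD}A$. Define the spectral measure $\nu$ by
\[
(p_x,p_x(t))=\int_0^\infty\cos\kappa t\,d\nu(\kappa).
\]
Since $p_x=\dot x$, it has no atom at zero and $\int\kappa^{-2}d\nu\le\|x\|^2<\infty$.

The motion at energy $h$ is a rescaled copy of the motion on this shell. Positions and frequencies are multiplied by $(2h)^{1/4}$ and momenta by $(2h)^{1/2}$. In the Gibbs state, $r=h/T$ has density $2\sqrt{r/\pi}\,e^{-r}$. Changing variable from $r$ to $\omega=(2Tr)^{1/4}\kappa$ gives
\begin{equation}
\langle p_x(t)p_x(0)\rangle=\frac{2T}{\ell(a)}\int_0^\infty F_a\!\left(\frac{\omega}{T^{1/4}}\right)\cos\omega t\,\frac{d\omega}{\omega},
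\label{vacf}
\end{equation}
where
\begin{equation}
F_a(u)=\int w(\kappa/u)\,d\nu(\kappa)=\big(p_x,w(D/u)p_x\big),\qquad
w(k)=\sqrt{\frac2\pi}\,\frac{e^{-1/(2k^4)}}{k^{10}} .
\label{F}
\end{equation}
Thus $F_a$ is continuous and strictly positive. We record
\begin{equation}
\int_0^\infty w\,\frac{dk}{k}=\frac32,\qquad
\int_0^\infty w\,\frac{dk}{k^5}=\frac{15}2,\qquad
\int_0^\infty F_a\,\frac{du}{u}=\frac{\ell(a)}2 .
\label{sums}
\end{equation}
The last identity is Eq.~(\ref{vacf}) at $t=0$.

Let $\Gamma(t)=\langle x(t)x(0)\rangle$ and $\phi=-\dot\Gamma/T$. Then $\phi(0)=0$, and $T\dot\phi$ is the function in Eq.~(\ref{vacf}). At $T=1$,
\[
\phi(t)=\frac2{\ell(a)}\int\frac{\phi_*(\kappa t)}{\kappa}\,d\nu(\kappa),\qquad
\phi_*(t)=\sqrt{\frac2\pi}\int_0^\infty v^8e^{-v^4/2}\sin vt\,dv .
\]
Both $\phi_*$ and $\dot\phi_*$ are bounded and $O(t^{-2})$. Since $\int(1+\kappa^{-2})d\nu<\infty$, the functions $\phi$ and $\dot\phi$ are integrable on $(0,\infty)$. By scaling this holds at every $T$. For bath $i$, Fourier inversion now gives
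\begin{equation}
\gamma_i(\omega)\equiv\frac{\lambda^2}{m\omega}\int_0^\infty\phi_i(t)\sin\omega t\,dt
=\frac{\pi\lambda^2}{m\omega^3\ell(a_i)}\,F_{a_i}\!\left(\frac{\omega}{T_i^{1/4}}\right).
\label{gamma}
\end{equation}
We put $\gamma=\gamma_1+\gamma_2$.

\emph{The limit $N\to\infty$.} Fix all parameters and a bounded time interval. Each bath oscillator feels the force $-\lambda q/\sqrt N$. While this force is at most $1$ in magnitude, an oscillator with initial energy $h_n$ keeps an energy $O(1+h_n)$. The second and third derivatives of $V$ along its orbit are then $O(\sqrt{1+h_n})$. By Gronwall's inequality, its first and second variations with respect to the force are bounded by $B_n=C\exp(C\sqrt{h_n})$. All Gibbs moments of $B_n$ are finite.

Let $x_n^0$ be the uncoupled motion and $\Phi_n(t,s)=\partial x_n^0(t)/\partial p^0_{x,n}(s)$. Summing Taylor's formula over a bath gives, in the $C^1$ norm,
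\begin{equation}
X_i(t)=Z_i^N(t)-\lambda\int_0^t\bar\Phi_i(t,s)q(s)\,ds+O\big(\bar B N^{-1/2}\sup q^2\big).
\label{taylor}
\end{equation}
Here $Z_i^N=N^{-1/2}\sum_nx_n^0$, and bars denote averages over the oscillators. Stationarity and Gaussian integration by parts in $p_x$ give
\[
\langle\Phi_n(t,s)\rangle=\langle x(t-s)p_x(0)\rangle/T_i=\phi_i(t-s).
\]
By the law of large numbers, $\bar\Phi_i$ and $\partial_t\bar\Phi_i$ converge uniformly to $\phi_i$ and $\dot\phi_i$. The variables $Z_i^N,\dot Z_i^N,\ddot Z_i^N$ are normalized sums of independent centered terms, so all their moments are bounded in $N$. Hence $\|Z_i^N\|_{C^1}$ has bounded moments, and $Z_i^N$ converges in law in $C^1$ to a Gaussian process $Z_i$ with covariance $\Gamma_i$.

Consider the event that $\bar B\le2\langle\bar B\rangle$ and $\|Z^N\|_{C^1}\le N^{1/8}$. On it the remainder in Eq.~(\ref{taylor}) is bounded as long as $|q|\le N^{1/4}$. Gronwall's inequality then bounds $q,p,X_i,\dot X_i$ by $C(1+\|Z^N\|_{C^1})$. So for large $N$ the level $N^{1/4}$ is never reached, the remainder is $O(N^{-1/4})$, and quadratic expressions in these variables are uniformly integrable.

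The complementary event has probability $O(N^{-k})$ for every $k$. The interaction energy is at most half the uncoupled energy plus $CN$ in magnitude, so by conservation all energies are $O(N)$ in root mean square. This event therefore contributes nothing to the limiting means. They are those of the linear system
\begin{equation}
m\ddot q+m\omega_0^2q=-\lambda(X_1+X_2),\qquad X_i=Z_i-\lambda\,\phi_i*q,\qquad
Q_i(t)=-\lambda\int_0^t\langle q\dot X_i\rangle\,dt' ,
\label{gle}
\end{equation}
where $*$ is convolution on $[0,t]$ and $Z_1,Z_2$ are independent.

\emph{Energy shares.} Let $G$ solve $\ddot G+\omega_0^2G=(\lambda^2/m)(\phi_1+\phi_2)*G$ with $G(0)=0$ and $\dot G(0)=1$. Then
\begin{equation}
q=\sqrt{2E_0/m}\;G-(\lambda/m)\,G*(Z_1+Z_2).
\label{q}
\end{equation}
It follows that
\[
Q_i(t)=E_0S_i(t)+Q_i^0(t),\qquad S_i(t)=\frac{2\lambda^2}{m}\int_0^tG\,(\dot\phi_i*G)\,dt' ,
\]
where the thermal part $Q_i^0$ does not depend on $E_0$. The share of the initial energy that ends in bath $i$ is $S_i=S_i(\infty)$.

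The Laplace transform of $G$ is $1/M(\zeta)$, with
\[
M(\zeta)=\zeta^2+\omega_0^2-\frac2\pi\int_0^\infty\frac{\omega^2\gamma(\omega)}{\zeta^2+\omega^2}\,d\omega .
\]
Because the $\phi_i$ are integrable, $M$ extends continuously to $\mathrm{Re}\,\zeta\ge0$. It has no zero there. If $\zeta^2$ is not real, $\mathrm{Im}\,M$ has the sign of $\mathrm{Im}\,\zeta^2$. If $\zeta=i\omega\ne0$, then $\mathrm{Im}\,M=\omega\gamma(|\omega|)\neq0$. If $\zeta\ge0$, then $M>0$ by Eq.~(\ref{stable}), since Eq.~(\ref{vacf}) implies $(2/\pi)\int\gamma_i\,d\omega\le\lambda^2\langle x^2\rangle_i/(mT_i)$.

The Paley--Wiener theorem \cite{Gripenberg} states that the solutions of $\dot{\mathbf y}=\mathbf A\mathbf y+\mathbf B*\mathbf y$, with $\mathbf B$ integrable, are integrable if $\det(\zeta-\mathbf A-\hat{\mathbf B}(\zeta))\ne0$ for $\mathrm{Re}\,\zeta\ge0$. For $\mathbf y=(G,\dot G)$ this determinant is $M$. So $G$ and $\dot G$ are integrable, and Plancherel's identity gives
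\begin{equation}
S_i=\int_0^\infty\frac{\gamma_i(\omega)}{\gamma(\omega)}\,\rho(\omega)\,d\omega,\qquad
\rho(\omega)=\frac2\pi\,\frac{\omega^2\gamma(\omega)}{|M(i\omega)|^2}.
\label{share}
\end{equation}
Cosine inversion gives $\dot G(t)=\int\rho\cos\omega t\,d\omega$. The equation for $G$ gives $G^{(3)}(0)=-\omega_0^2$ and $G^{(5)}(0)=\omega_0^4+2\lambda^2/m$. Therefore
\begin{equation}
\int\rho\,d\omega=1,\qquad\int(\omega^2-\omega_0^2)^2\rho\,d\omega=\frac{2\lambda^2}{m}.
\label{width}
\end{equation}

\emph{Weak coupling.} Now let $\lambda\to0$ with $\lambda^2t$ bounded, and write $\gamma_i$ for $\gamma_i(\omega_0)$. Equations (\ref{gle}) and (\ref{q}) give
\begin{equation}
\dot Q_i=-\frac{\lambda^2T_i}{m}\int_0^tG(r)\phi_i(r)\,dr+\lambda^2\int_0^t\dot\phi_i(r)\langle q(t)q(t-r)\rangle\,dr .
\label{flux}
\end{equation}
By Gronwall's inequality $G$ is bounded, and it tends pointwise to $\omega_0^{-1}\sin\omega_0t$. Hence $|\dot Q_i|\le C\lambda^2(1+\sup_{[0,t]}E)$. The balance $E+Q_1+Q_2+\lambda\langle q(X_1+X_2)\rangle=E_0$ and Gronwall's inequality show that $E$ is bounded.

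The amplitude $b=e^{-i\omega_0t}(p+im\omega_0q)$ then satisfies $\langle|\dot b|^2\rangle=O(\lambda^2)$, so
\[
\langle q(t)q(t-r)\rangle=\frac{E(t)\cos\omega_0r}{m\omega_0^2}
-\frac{\mathrm{Re}\,[\langle b(t)^2\rangle e^{i\omega_0(2t-r)}]}{2m^2\omega_0^2}+O(\min\{1,\lambda r\}).
\]
Insert this in Eq.~(\ref{flux}) and integrate over $t$. Since $\phi_i$ and $\dot\phi_i$ are integrable, the remainder contributes $o(1)$, and the $r$ integrals may be extended to infinity at cost $o(1)$. The oscillating term contributes $O(\lambda)$ after integration by parts. Thus $Q_i=\gamma_i\int_0^t(E-T_i)dt'+o(1)$ and $E=E_0-Q_1-Q_2+o(1)$. With $T_*=(\gamma_1T_1+\gamma_2T_2)/\gamma$, the solution is
\begin{align}
E(t)&=T_*+(E_0-T_*)e^{-\gamma t}+o(1),\nonumber\\
Q_i(t)&=\frac{\gamma_i}{\gamma}(E_0-T_*)(1-e^{-\gamma t})+\gamma_i(T_*-T_i)t+o(1).
\label{weak}
\end{align}
So $\gamma_i(\omega_0)$ is the damping rate due to bath $i$. It remains to find $F_a$.

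\section{Spectrum of the Bath}

In this section $c$, $C$ and the constants in $O(\cdot)$ are independent of $a$ and $u$.

\emph{The measure.} On the shell,
\begin{equation}
|p_x|\le1,\qquad |xy|\le1,\qquad |x\dot p_x|=x^2y^2+ax^4\le2 .
\label{bounds}
\end{equation}
For $x\ne0$, let $\vartheta$ be the polar angle of the point $(p_y,\,y\sqrt{x^2+ay^2/2})$. Then
\begin{equation}
d\sigma=\frac{\sqrt{1+ay^2/(2x^2)}}{1+ay^2/x^2}\;\frac{dx\,dp_x\,d\vartheta}{4\pi|x|},\qquad p_x^2<1-\frac{ax^4}{2}.
\label{measure}
\end{equation}
The first factor lies between $(1+a/x^4)^{-1}$ and $1$. This has three consequences, which also hold with $x$ and $y$ exchanged.

(i) The $x$ marginal of $\sigma$ has density at most $1/|x|$.

(ii) The $x$ marginal of $p_x^2\,d\sigma$ has density $[1+O(ax^4+ax^{-4})]/(3|x|)$.

(iii) As $a\to0$, on compact sets of $x\ne0$, $\sigma$ tends to $dx/|x|$ times the uniform probability on the sphere $p_x^2+p_y^2+(xy)^2=1$.

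\emph{The $1/f$ law.} We show that the frequencies below $v$ are carried by the region $|x|\ge1/v$. Fix a smooth even $\chi$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put
\[
g_R=x\chi(x/R),\qquad A_R=p_x-\dot g_R=[1-g_R'(x)]\,p_x .
\]
By Eq.~(\ref{bounds}), $|\dot A_R|\le C/|x|$, and $\dot A_R$ vanishes for $|x|<R$. Hence (i) gives
\begin{equation}
\|g_R\|\le CR,\qquad\|\dot A_R\|\le C/R .
\label{cut}
\end{equation}
Take $R=1/v$ and let $\Pi$ be the spectral projection onto $|D|\le v$. Then
\[
\nu((0,v])=\|\Pi p_x\|^2=\|A_R\|^2-\|(1-\Pi)A_R\|^2+\|\Pi\dot g_R\|^2-2(\dot A_R,\Pi g_R).
\]
We have $\|(1-\Pi)A_R\|\le\|\dot A_R\|/v$ and $\|\Pi\dot g_R\|\le v\|g_R\|$. By Eq.~(\ref{cut}), each of the last three terms is $O(1)$. So for every $v>0$,
\begin{equation}
\nu((0,v])=\int_{|x|\ge1/v}p_x^2\,d\sigma+O(1).
\label{key}
\end{equation}
By (i), every octave has mass $\nu((v,2v])\le C$. We call $[a^{1/4},a^{-1/4}]$ the \emph{band}. By (ii), for $u_1\le u_2$ in the band,
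\begin{equation}
\nu((u_1,u_2])=\frac23\ln\frac{u_2}{u_1}+O(1).
\label{oneoverf}
\end{equation}

To pass to $F_a$, note that $w(k)+|kw'(k)|\le C\min\{k^2,k^{-2}\}$. Summing over octaves gives $F_a+|uF_a'|\le C$. The integral $\int_{u_1}^{u_2}w(\kappa/u)\,du/u$ differs from $3/2$ times the indicator of $(u_1,u_2]$ by at most $C\sum_j\min\{(\kappa/u_j)^2,(u_j/\kappa)^2\}$. Summing over octaves again gives, in the band,
\begin{equation}
\int_{u_1}^{u_2}F_a(u)\,\frac{du}{u}=\ln\frac{u_2}{u_1}+O(1).
\label{mean}
\end{equation}

On the shell $x^4\le2/a$ and $|\dot p_x|\le|y|+\sqrt2|x|$. So (i) gives
\[
\int(\kappa^2+\kappa^{-2})\,d\nu\le\|\dot p_x\|^2+\|x\|^2\le C/\sqrt a ,
\]
and hence $F_a(u)\le Ca^{-1/2}\min\{u^2,u^{-2}\}$.

For a lower bound, choose $L$ so large that Eq.~(\ref{oneoverf}) gives mass at least $1$ to every subinterval of the band of logarithmic length $L$. If the band is that long, each of its points lies in such an interval, and $F_a\ge\min_{|\ln k|\le L}w(k)$ there. Otherwise $a$ and $u$ lie in fixed compact subsets of $(0,\infty)$. The total mass of $\nu$ is $\ell(a)/3\ge\ell(1)/3$ by Eq.~(\ref{sums}), and the moment bound places half of it in a fixed compact subset of $(0,\infty)$. This again bounds $F_a$ below. We have proved
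\begin{equation}
F_a(u)\le\frac{C}{\sqrt{1+a(u^4+u^{-4})}}\quad\text{for all }u,\qquad
F_a(u)\ge c>0\quad\text{in the band}.
\label{twosided}
\end{equation}

\emph{The limit $a\to0$.} Write $w(k)=\int f(\tau)e^{ik\tau}d\tau$. The function $w$ is smooth with integrable derivatives, so $f$ decays faster than any power. Put $J_R=\dot g_R-\dot g_{1/R}$, so that $p_x-J_R=A_R+\dot g_{1/R}$. By Eq.~(\ref{cut}),
\[
\big\|w(D/u)^{1/2}(p_x-J_R)\big\|\le C(u+u^{-1})/R .
\]
Also $\|w(D/u)^{1/2}J_R\|^2=\int f(\tau)\,(J_R,J_R(\tau/u))\,d\tau$. The function $J_R$ is bounded and supported in $1/R\le|x|\le2R$. By (iii), continuous dependence of the flow on $a$, and dominated convergence, this integral converges as $a\to0$. Letting $R\to\infty$ and using $|uF_a'|\le C$, we obtain
\begin{equation}
F_a\to F_0\ \text{ locally uniformly on }(0,\infty),\qquad c\le F_0\le C,
\label{limit}
\end{equation}
with $F_0$ continuous.

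\emph{High frequencies.} Let $u\ge2$. Since $|p_x|,|p_y|\le1$, it suffices to estimate errors in $L^1(\sigma)$, where the flow acts isometrically. For each integer $j\le1$ the function $k^jw(k)$ has an integrable Fourier transform. Hence, for smooth $\Psi$,
\begin{equation}
\|w(D/u)\Psi\|_1\le Cu^{-j}\|D^j\Psi\|_1\quad(j=0,1,6),\qquad
\|w(D/u)\dot\Psi\|_1\le Cu\|\Psi\|_1 .
\label{L1}
\end{equation}

Fix a smooth even $\psi\ge0$ supported in $1\le|\eta|\le2$, with $\int_0^\infty\psi\,d\eta/\eta=1$. The function $\Theta_R(y)=\int_R^\infty\psi(y/Y)\,dY/Y$ is $0$ for $|y|\le R$ and $1$ for $|y|\ge2R$. Split the second $p_x$ in Eq.~(\ref{F}) using $\Theta_2(y)$, $\Theta_2(x)$ and $1-\Theta_2(x)-\Theta_2(y)$. The third piece is supported in $|x|,|y|\le4$ and contributes $O(u^{-6})$ by Eq.~(\ref{L1}). In the second piece we exchange $x$ and $y$.

The far ends of the channel are negligible. Indeed $\Theta_Rp_x=d(\Theta_Rx)/dt-\Theta_R'p_yx$. By Eq.~(\ref{bounds}) and (i), the functions $\Theta_Rx$, $\Theta_R'p_yx$ and $d(\Theta_Rp_y)/dt$ have $L^1$ norm $O(1/R)$. Taking $R=u^7$ and using Eq.~(\ref{L1}),
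\begin{equation}
F_a(u)=\int_2^{u^7}\frac{dY}{Y}\sum_{P=p_x,p_y}\big(P,\,w(D/u)[\psi(y/Y)P]\big)+O(u^{-6}).
\label{scales}
\end{equation}

At a given $Y$ put $\eta=y/Y$, $z=xy$, $\epsilon=Y^{-2}$ and $\alpha=aY^4$. Only $\alpha\le2$ contributes. In the variables $(\eta,z,p_x,p_y)$ and the time $\tau=Yt$, the generator is exactly $\mathcal L=\mathcal L_0+\epsilon\mathcal L_1+\epsilon^4\mathcal L_4$, where
\begin{align*}
\mathcal L_0&=\eta\,(p_x\partial_z-z\partial_{p_x}),\qquad
\mathcal L_4=-\alpha(z/\eta)^3\partial_{p_x},\\
\mathcal L_1&=p_y\partial_\eta+(zp_y/\eta)\,\partial_z-(z^2/\eta+\alpha\eta^3)\,\partial_{p_y}.
\end{align*}
The flow of $\mathcal L_0$ rotates $(p_x,z)$ through the angle $\eta\tau$. Define
\[
\Psi_0(\tau)=e^{\tau\mathcal L_0}(\psi P),\qquad
\Psi_{n+1}(\tau)=\int_0^\tau e^{(\tau-\tau')\mathcal L_0}\mathcal L_1\Psi_n(\tau')\,d\tau' .
\]
By induction $\Psi_n$ is a finite sum of terms $\tau^je^{il\eta\tau}\Psi_{njl}$ with integer $l$. Each $\Psi_{njl}$ is a polynomial in $p_x,p_y,z,\alpha$ whose coefficients are smooth in $\eta$ and supported in $1\le|\eta|\le2$. A step can raise $j$ once through the integration, and once when $\partial_\eta$ acts on the exponential, which requires $l\ne0$. A term changes its value of $l$ only through the lower limit of integration, and then has $j=0$. So $j\le2n$, and $j\le n$ when $l=0$.

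Let $U=\Psi_0+\epsilon\Psi_1+\epsilon^2\Psi_2$. Duhamel's formula gives
\[
e^{\tau\mathcal L}(\psi P)-U(\tau)=\epsilon^3\int_0^\tau e^{\tau'\mathcal L}\,\mathcal R(\tau-\tau')\,d\tau',\qquad
\mathcal R=\mathcal L_1\Psi_2+\epsilon\mathcal L_4U .
\]
The residual $\mathcal R$ has the same form as the $\Psi_n$, with $j\le5$, and its support has measure at most $2\ln2$. In $L^1$ the right side is therefore $O(\epsilon^3(1+|\tau|)^6)$, and its first six $\tau$ derivatives are $O(\epsilon^3)$ for $|\tau|\le1$. So for all $\tau$ it differs from its fifth-degree Taylor polynomial by $O(\epsilon^3|\tau|^6)$.

Put $s=Y/u$, so that $w(D/u)=\int f(\tau)e^{s\tau\mathcal L}d\tau$. All derivatives of $w$ vanish at $0$, so $f$ annihilates polynomials. Since $\epsilon^3s^6=u^{-6}$, we obtain in $L^1$
\begin{equation}
w(D/u)[\psi P]=\sum_{n=0}^2\epsilon^n\sum_{j,l}(-is)^jw^{(j)}(ls\eta)\,\Psi_{njl}+O(u^{-6}).
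\label{dyson}
\end{equation}
The remainder contributes $O(u^{-6}\ln u)$ to Eq.~(\ref{scales}). Terms with $l=0$ vanish, and the other coefficients are $O(\min\{s^{10},s^{-10}\})$.

The $n=0$ term is $w(y/u)\psi p_x$ for $P=p_x$ and zero for $P=p_y$. Up to $O(u^{-10})$ it contributes $\int w(y/u)p_x^2\,d\sigma$. Now $|y|$ scales like a frequency. By the change of variable that gave Eq.~(\ref{vacf}), this integral is $u\ell(a)/2$ times the Gibbs density of $|y|$ at the point $u$, for $T=1$. By Eq.~(\ref{static}) it equals
\[
\frac{e^{-au^4/4}}{\sqrt{2\pi}}\int e^{-z^2/2-az^4/(4u^4)}dz=e^{-au^4/4}+O(au^{-4}).
\]
The $n=1$ term contributes nothing, because $P\Psi_1$ is odd in $p_y$. The $n=2$ term contributes $O(u^{-4})$, because $\epsilon^2=u^{-4}s^{-4}$. Hence
\begin{equation}
F_a(u)=e^{-au^4/4}+O(u^{-4}).
\label{high}
\end{equation}
For $u<2$ this also holds, by Eq.~(\ref{twosided}).

To evaluate the $n=2$ term, let $a\to0$ at fixed $u$. By (iii) the measure in the scaled variables no longer depends on $Y$. Define, at $a=0$,
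\[
\Lambda[g]=\sum_{P,j,l}\int P\,(-i)^jg^{(j)}(l\eta)\,\Psi_{2jl}\,d\sigma .
\]
Up to $O(u^{-10})$ the contribution is
\[
u^{-4}\int_0^\infty\Lambda[w(s\,\cdot)]\,\frac{ds}{s^5}=\frac{15}{2}\,u^{-4}\Lambda[k^4],
\]
by Eq.~(\ref{sums}). The terms with $l=0$ vanish on both sides because they have $j\le2$.

Now $\Lambda[k^4]=\sum_P(P,\partial_\tau^4\Psi_2(0))$. This is the coefficient of $\epsilon^2$ in
\[
\sum_P\big(P,\mathcal L^4[\psi P]\big)=Y^{-4}\int\psi(y/Y)\sum_PP\,\frac{d^4P}{dt^4}\,d\sigma .
\]
At $a=0$ the equations of motion give
\[
\frac{d^4p_x}{dt^4}=p_x(y^4-6p_y^2+10x^2y^2)+8xy(x^2+y^2)p_y ,
\]
and symmetrically for $p_y$. On the unit sphere a squared coordinate has mean $1/3$, and a product of two distinct squared coordinates has mean $1/15$. So at fixed $y$ the mean of $\sum_PP\,d^4P/dt^4$ is $y^4/3+8/15$ plus a multiple of $y^{-4}$. Since $\int\psi\,d\eta/|\eta|=2$, we get $\Lambda[k^4]=16/15$, and
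\begin{equation}
F_0(u)=1+\frac{8}{u^4}+O\!\left(\frac{\ln u}{u^6}\right),\qquad u\ge2 .
\label{eight}
\end{equation}

\section{Results and Discussion}

\emph{The damping rate.} Equations (\ref{gamma}) and (\ref{high}) prove Eq.~(\ref{main}). In particular,
\begin{equation}
\gamma_i\simeq\frac{\pi\lambda^2}{m\omega_0^3\ln(8/a_i)}\qquad\text{for }\ a_i\omega_0^4\ll T_i\ll\omega_0^4 .
\label{plateau}
\end{equation}
In this range the rate is independent of temperature to leading order, although all Lyapunov exponents of the bath scale as $T_i^{1/4}$.

In the limit $a_i\to0$ the first correction is the factor $1+8T_i/\omega_0^4$, by Eq.~(\ref{eight}). So the order of the remainder in Eq.~(\ref{main}) cannot be improved. Both this factor and the exponential in Eq.~(\ref{main}) increase with temperature. Marchiori and de Aguiar \cite{Marchiori} observed such an increase numerically at low energies, where their delta-function formula gave a decrease.

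The temperature range of the band is $a_i\le T_i/\omega_0^4\le1/a_i$. Throughout this range the rate lies within absolute constant factors of the value (\ref{plateau}), by Eq.~(\ref{twosided}). By Eq.~(\ref{mean}), its average over $\ln T_i$ on any subinterval of length $L$ is $\pi\lambda^2[1+O(1/L)]/[m\omega_0^3\ell(a_i)]$.

The origin of these results is the $1/f$ law (\ref{oneoverf}). Spectra of $1/f$ type have been attributed to trapping near islands in other Hamiltonian systems \cite{Geisel}. Here the law follows from the shape of the channels. Lowering $a$ lengthens the channels and spreads a fixed spectral weight over more octaves, which leaves less of it near $\omega_0$.

\emph{The energy shares.} Fix $m,\omega_0,T_1,T_2$ and put $u_i=\omega_0/T_i^{1/4}$. Let $a_1\to0$, with $a_2\ge a_1$ either fixed or also tending to zero. Allow any coupling that satisfies Eq.~(\ref{stable}), so that $\lambda^2=O(\ell(a_1)\sqrt{a_1})$. By Eq.~(\ref{width}), the mass of $\rho$ outside any fixed neighborhood of $\omega_0$ is $o(1/\ell(a_1))$. Near $\omega_0$ the functions $F_{a_i}$ are equicontinuous and bounded below, so both fractions $\gamma_i/\gamma$ are at least of order $1/\ell(a_1)$. Equations (\ref{gamma}), (\ref{share}) and (\ref{limit}) therefore give
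\begin{equation}
\frac{S_1}{S_2}=\frac{\ell(a_2)}{\ell(a_1)}\,\frac{F_0(u_1)}{F_{a_2}(u_2)}\,[1+o(1)] .
\label{ratio}
\end{equation}
If $a_2$ is fixed, $S_1$ tends to zero like $1/\ln(1/a_1)$. This holds for every frequency and every pair of temperatures, even when bath 2 is integrable. If $a_2\to0$ and $T_1=T_2$, the spectral factors cancel:
\begin{equation}
\frac{S_1}{S_2}=\frac{\ln(1/a_2)}{\ln(1/a_1)}\,[1+o(1)] .
\label{loglaw}
\end{equation}
For $a_1=a_2^2$, for example, the more chaotic bath receives one third of the energy in the limit. At equal temperatures and weak coupling, Eq.~(\ref{weak}) has no conduction term. For $E_0>T_1$ the total transfers $Q_1$ and $Q_2$ are then in the same ratio. This disproves the rule of Ref.~\cite{Roy}.

The rule also fails for every fixed pair $a_1,a_2$. The last identity in Eq.~(\ref{sums}), which is Kubo's sum rule \cite{Kubo}, can be written by scaling as
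\begin{equation}
\int_0^\infty\gamma_i(\omega_0)\,\frac{dT_i}{T_i}=\frac{2\pi\lambda^2}{m\omega_0^3}.
\end{equation}
The right side does not contain $a_i$. So at any fixed ratio $T_1/T_2$, the inequality $\gamma_1>\gamma_2$ cannot hold at all temperatures. Moreover, Eq.~(\ref{twosided}) gives $\gamma_1/\gamma_2\to0$ when $T_1\to0$ or $T_1\to\infty$ at fixed $T_2$. Chaos is not needed for complete dissipation either, since $S_1+S_2=1$ even for $a_1=a_2=1$.

The estimates also identify a regime in which the reported effect does occur. If $u_1$ lies in the band of bath 1, then
\[
\frac{\gamma_2}{\gamma_1}\le\frac{C\,\ell(a_1)}{\ell(a_2)\sqrt{1+a_2(u_2^4+u_2^{-4})}} .
\]
So bath 1 dominates when the oscillator frequency lies far enough outside the band of bath 2. A smaller $a$ helps by widening the band, and not because chaos as such attracts energy.

\emph{Scope.} The exponential energy distribution of mean $\bar E$ used in Ref.~\cite{Marchiori} is a mixture of Gibbs states, with $T=\theta\bar E$ and weight $d\theta/(2\sqrt{1-\theta})$ on $0<\theta<1$. The derivation of Eq.~(\ref{share}) applies to it, with $\phi_i$, $\gamma_i$ and Eq.~(\ref{stable}) averaged over $\theta$. Equation (\ref{loglaw}) follows for equal $\bar E$ by dominated convergence.

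We have not treated baths in which every oscillator has exactly the same energy, although Eq.~(\ref{oneoverf}) is a statement at fixed energy. The limit $N\to\infty$ is taken before $t\to\infty$, so the heating of a finite bath is not described. For $T\gg\omega_0^4$ inside the band we have proved two-sided bounds and the logarithmic average, but not pointwise convergence to the value (\ref{plateau}). We have not evaluated the constants in the error bounds, and we do not dispute the particular simulations of Ref.~\cite{Roy}.

\section{Conclusions}

The energy that a harmonic oscillator loses to two large thermal quartic baths is divided according to their spectra near its frequency. For small $a$ the integrated velocity spectrum follows a $1/f$ law over a wide band. For $a\omega_0^4\ll T\ll\omega_0^4$ the damping rate is asymptotic to $\pi\lambda^2/[m\omega_0^3\ln(8/a)]$, with no adjustable parameter. At any fixed frequency and temperatures, a bath that is made chaotic enough in this sense receives an arbitrarily small share of the energy.

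\end{document}
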